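\documentclass[aip,graphicx]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Beta-Wishart Density from the Cauchy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dubbs, Edelman, Koev and Venkataramana showed that a recursive broken-arrow matrix model has the Wishart eigenvalue density for every $\beta>0$ and every covariance. We give a short proof of their theorem, including the normalization constant. It uses only the defining properties of Jack polynomials: triangularity, the Cauchy identity and the normalization.

The difficult step is to show that averaging over a random projection sends Jack polynomials to Jack polynomials. We observe that this average, applied to the Cauchy kernel, is a double Dirichlet average that is visibly symmetric in its two sets of variables. The averaging operator is also triangular, and so it is diagonal.
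\end{abstract}

\maketitle

\section{Introduction}

A real Wishart matrix is $Z^tZ$, where the $m$ rows of $Z$ are independent centered normal vectors in $\mathbb{R}^n$ with covariance $D$. Its eigenvalue density involves a hypergeometric function of two matrix arguments \cite{James}, and that function makes sense for every $\beta>0$. Dubbs, Edelman, Koev and Venkataramana \cite{DEKV} gave the following model for the resulting density.
\vskip .1in

\noindent\fbox{\begin{minipage}{6.2in}
\begin{center}
\underline{The Broken-Arrow Model}
\end{center}
Fix $\beta>0$, a real $m>n-1$, and $D={\rm diag}(d_1,\ldots,d_n)$ with all $d_i>0$. Put $Z_1=[\chi_{m\beta}\sqrt{d_1}]$. Given the singular values $\tau_1,\ldots,\tau_{n-1}$ of $Z_{n-1}$, put
$$
Z_n=\left[\begin{array}{cccr}
\tau_1 & & & \chi_\beta\sqrt{d_n}\\
 & \ddots & & \vdots\\
 & & \tau_{n-1} & \chi_\beta\sqrt{d_n}\\
 & & & \chi_{(m-n+1)\beta}\sqrt{d_n}
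\end{array}\right],
$$
with all $\chi$ variables independent. The eigenvalues $\Lambda={\rm diag}(\lambda_1,\ldots,\lambda_n)$ of $Z_n^tZ_n$ have density proportional to
$$
\prod_{i=1}^n\lambda_i^{\frac{m-n+1}{2}\beta-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\;{}_0F_0^{(\beta)}\left(-\tfrac12\Lambda,D^{-1}\right).
$$
\end{minipage}}
\vskip .1in

The last assertion is the main theorem of Ref.~\onlinecite{DEKV}, and it is Theorem 3 below. A change of variables (Lemma 1) reduces it to a recursion for ${}_0F_0$ (Theorem 2). The recursion follows from an averaging identity for Jack polynomials (Theorem 1) and a shift identity for ${}_0F_0$ (Lemma 2). All of these statements are known, and we prove all of them.

The difficulty lies in the two identities. In Ref.~\onlinecite{DEKV}, the averaging identity comes from the orthogonality of multivariate Hermite polynomials, and the shift identity is quoted from Baker and Forrester \cite{BF}. Forrester \cite{Forrester} obtained the density for an equivalent model in a few lines by quoting the recursion itself, which is due to Guhr and Kohler \cite{GK} (see also Appendix C of Forrester and Rains \cite{FR}). The averaging identity is the integral formula of Okounkov and Olshanski \cite{OO,Okounkov}. Their joint paper derives it as a limit, using shifted Jack polynomials and the explicit branching coefficients. Kuznetsov, Mangazeev and Sklyanin \cite{KMS} derive it from a one-parameter family of integral operators commuting with the Sekiguchi operators.

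The proof here replaces these tools by one formula, Equation (\ref{key}). It gives the averaging identity at once, and the shift identity is then a consequence. We need no differential operators, no Hermite polynomials, no Selberg-type integral, and no explicit formula for the norms, values or branching coefficients of Jack polynomials.

\noindent\textbf{Remark:} Several ingredients are borrowed. Diagonalizing an operator by showing that it is triangular and symmetric on the Cauchy kernel is Macdonald's method \cite{Macdonald}. Computing a Dirichlet average through elementary symmetric functions follows Ref.~\onlinecite{KMS}, the closest earlier proof. The change of variables is that of Dixon \cite{Dixon} and Anderson \cite{Anderson}, as used in Ref.~\onlinecite{FR}. Formula (\ref{feynman}) is the classical Dirichlet, or Feynman parameter, integral \cite{Carlson}. The symmetry in (\ref{key}) is a case of Dixon's transformation \cite{Dixon}, whose elliptic analogues Rains \cite{Rains} used to study integral operators. The contribution of this paper is to combine these into a direct proof, which I have not found elsewhere.

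Throughout, $\theta=\beta/2$. For a vector $x$ we write $\tr x=\sum_i x_i$ and $\Delta(x)=\prod_{i<j}|x_i-x_j|$. For a scalar $s$, the vector $x+s$ has entries $x_i+s$, and $1^n$ is the vector of $n$ ones.

\section{The Broken-Arrow Jacobian}

Let $n\geq2$. Let $Z$ be a broken-arrow matrix, shaped like $Z_n$, with $\tau_1>\cdots>\tau_{n-1}>0$ and with positive last column $a$. Put $\mu_j=\tau_j^2$ and $\xi_j=a_j^2$. The eigenvalues $\lambda_1\geq\cdots\geq\lambda_n$ of $Z^tZ$ are those of $ZZ^t={\rm diag}(\mu,0)+aa^t$. Write $p(z)=\prod_{i=1}^n(z-\lambda_i)$ and $r(z)=\prod_{j=1}^{n-1}(z-\mu_j)$. Then
\begin{equation}\label{pf}
\frac{p(z)}{z\,r(z)}=1-\sum_{j=1}^{n-1}\frac{\xi_j}{z-\mu_j}-\frac{\xi_n}{z},
\qquad\qquad
\frac{r(z)}{p(z)}=\sum_{i=1}^n\frac{w_i}{z-\lambda_i}.
\end{equation}
The first formula is the determinant of a rank-one update, and the second defines $w$. Let $S_n=\{w: w_i>0,\ \tr w=1\}$, with measure $dw=dw_1\cdots dw_{n-1}$.

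\begin{lem}
The map $(\mu,\xi)\mapsto(\lambda,w)$ is a diffeomorphism onto $\{\lambda_1>\cdots>\lambda_n>0\}\times S_n$. It satisfies $\tr\xi=\tr\lambda-\tr\mu$, and for every real $c$,
\begin{equation}\label{jac}
\Delta(\mu)^{2\theta}\,\xi_n^{c-1}\prod_{j=1}^{n-1}\mu_j^{c+\theta-1}\xi_j^{\theta-1}\,d\mu\,d\xi
=\Delta(\lambda)^{2\theta}\prod_{i=1}^n\lambda_i^{c-1}w_i^{\theta-1}\,d\lambda\,dw.
\end{equation}
\end{lem}

\begin{proof}
The first identity is the trace of $ZZ^t$. Taking residues in (\ref{pf}) gives
\begin{equation}\label{res}
\xi_j=-\frac{p(\mu_j)}{\mu_j\,r'(\mu_j)}\quad(j<n),\qquad \xi_n=-\frac{p(0)}{r(0)},\qquad w_i=\frac{r(\lambda_i)}{p'(\lambda_i)}.
\end{equation}
If $\lambda_1>\mu_1>\cdots>\mu_{n-1}>\lambda_n>0$, these numbers are positive, and $\tr w=1$ because $p$ and $r$ are monic. Conversely, if the $\xi_j$ or the $w_i$ are positive, the corresponding function in (\ref{pf}) has a zero between consecutive poles, and the first has one more zero above $\mu_1$. So $(\mu,\xi)$ and $(\lambda,w)$ both parametrize the interlacing pairs $(\lambda,\mu)$.

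For $u,v\in\mathbb{R}^k$, the map $u\mapsto(\prod_i(v_j-u_i))_{j=1}^k$ has Jacobian $\pm\Delta(u)\Delta(v)$, by Cauchy's determinant. Apply this to (\ref{res}), first with $u=\lambda$, $v=(\mu,0)$, and then with $u=\mu$, $v=(\lambda_1,\ldots,\lambda_{n-1})$. The products of the denominators have absolute values $\Delta(v)^2$ and $\Delta(v)\Delta(\lambda)$ respectively, so
$$
d\xi=\frac{\Delta(\lambda)}{\Delta(\mu)\prod_j\mu_j}\,d\lambda\quad(\mu\mbox{ fixed}),\qquad
dw=\frac{\Delta(\mu)}{\Delta(\lambda)}\,d\mu\quad(\lambda\mbox{ fixed}).
$$
Put $M=\Delta(\mu)^2\prod_j\mu_j$. The last display and (\ref{res}) give
$$
M\,d\mu\,d\xi=\Delta(\lambda)^2\,d\lambda\,dw,\qquad
M\prod_{j<n}\xi_j=\Delta(\lambda)^2\prod_i w_i,\qquad
\xi_n\prod_j\mu_j=\prod_i\lambda_i,
$$
where both sides of the middle relation equal $\prod_{i,j}|\lambda_i-\mu_j|$. Raise these relations to the powers $1$, $\theta-1$ and $c-1$ and multiply.
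\end{proof}

\section{Jack Polynomials}

Partitions and monomials are ordered lexicographically. A partition $\kappa$ has size $|\kappa|$ and $l(\kappa)$ nonzero parts.

\begin{definition}
Let $C_\kappa=C_\kappa^{(\beta)}$ be the Jack polynomial with parameter $\alpha=2/\beta$, in the $C$ normalization. We use the following basic properties (Stanley \cite{Stanley}; Macdonald \cite{Macdonald}, Section VI.10).
\begin{enumerate}
\item[(J1)] $C_\kappa(x_1,\ldots,x_n)$ is symmetric and homogeneous of degree $|\kappa|$, and is unchanged by appending a zero variable. It vanishes if $l(\kappa)>n$. Otherwise its leading monomial is $x^\kappa$, and $C_\kappa(1^n)\neq0$. In particular, the $C_\kappa$ with $l(\kappa)\leq n$ form a basis of the symmetric polynomials in $n$ variables.
\item[(J2)] There are constants $\gamma_\kappa\neq0$ such that, for $x$ and $y$ of any lengths,
$$
\Pi(x,y):=\prod_{i,j}(1-x_iy_j)^{-\theta}=\sum_\kappa\gamma_\kappa C_\kappa(x)C_\kappa(y).
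$$
\item[(J3)] $\sum_{|\kappa|=k}C_\kappa(x)=(\tr x)^k$.
\end{enumerate}
For $x$ of length $n\geq l(\kappa)$, put $\phi_\kappa(x)=C_\kappa(x)/C_\kappa(1^n)$.
\end{definition}

Property (J2), the Cauchy identity, restates the orthogonality by which Jack polynomials are defined. All series are formal until convergence is shown in Theorem 2.

\begin{definition}
For $n\geq2$, $x\in\mathbb{R}^n$ and $w\in S_n$, let $\mu=\mu(x,w)$ be the $n-1$ roots given by
\begin{equation}\label{mu}
\prod_{j=1}^{n-1}(z-\mu_j)=\sum_{i=1}^n w_i\prod_{k\neq i}(z-x_k).
\end{equation}
Let $E_w$ denote the average over $S_n$ against the Dirichlet density $\Gamma(n\theta)\Gamma(\theta)^{-n}\prod_i w_i^{\theta-1}$.
\end{definition}

For $x=\lambda$ this is the second relation in (\ref{pf}). The roots are real and interlace $x$, as in Lemma 1 (by continuity if $x$ has repeated entries). Translating or negating $x$ does the same to $\mu$. Comparing coefficients in (\ref{mu}), the elementary symmetric functions of $\mu$ are
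\begin{equation}\label{elem}
e_k(\mu)=\sum_{i=1}^n w_i\,e_k(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n).
\end{equation}

\begin{thm}
If $x$ has length $n\geq2$ and $l(\kappa)<n$, then $E_w\,\phi_\kappa(\mu)=\phi_\kappa(x)$.
\end{thm}

\begin{proof}
By (\ref{elem}) and the exchangeability of the $w_i$, $E_wC_\kappa(\mu)$ is a symmetric polynomial in $x$, homogeneous of degree $|\kappa|$. So we can write
$$
E_w\,C_\kappa(\mu)=\sum_\nu h_{\kappa\nu}C_\nu(x),
$$
with $\kappa$ and $\nu$ ranging over partitions of length at most $n$. The rows of $h$ with $l(\kappa)=n$ are zero.

\emph{The matrix $h$ is triangular.} By (J1) and the fundamental theorem on symmetric polynomials, $C_\kappa$ is a linear combination of products $\prod_k e_k^{\nu_k-\nu_{k+1}}$ with $\nu\leq\kappa$. By (\ref{elem}), every monomial in $x$ occurring in $e_k(\mu)$ is at most $x_1\cdots x_k$. Hence every monomial occurring in $C_\kappa(\mu)$ is at most $x^\kappa$, and $h_{\kappa\nu}=0$ unless $\nu\leq\kappa$.

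\emph{The matrix $(\gamma_\kappa h_{\kappa\nu})$ is symmetric.} Let $y$ also have length $n$. Putting $z=1/y_j$ in (\ref{mu}) for each $j$ gives
$$
\Pi(\mu,y)=\Pi(x,y)\prod_{j=1}^n A_j^{-\theta},\qquad A_j=\sum_{i=1}^n\frac{w_i}{1-x_iy_j}.
$$
If $v$ is an independent copy of $w$, then
\begin{equation}\label{feynman}
\prod_{j=1}^nA_j^{-\theta}=E_v\Big(\sum_{j=1}^n v_jA_j\Big)^{-n\theta}.
\end{equation}
Indeed, expanded in powers of the $1-A_j$, this is the Dirichlet moment formula $E_v\prod_jv_j^{k_j}=\prod_j(\theta)_{k_j}/(n\theta)_{k_1+\cdots+k_n}$, where $(\theta)_k$ is the rising factorial. Therefore
\begin{equation}\label{key}
E_w\,\Pi(\mu,y)=\Pi(x,y)\;E_wE_v\Big(\sum_{i,j=1}^n\frac{w_iv_j}{1-x_iy_j}\Big)^{-n\theta}.
\end{equation}
The right side is unchanged when $x$ and $y$ are exchanged. By (J2), the left side is $\sum_{\kappa,\nu}\gamma_\kappa h_{\kappa\nu}C_\nu(x)C_\kappa(y)$. So $\gamma_\kappa h_{\kappa\nu}=\gamma_\nu h_{\nu\kappa}$.

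It follows that $h$ is diagonal, and $E_w\phi_\kappa(\mu)$ is a multiple of $\phi_\kappa(x)$. At $x=1^n$ we have $\mu=1^{n-1}$, so the multiple is $1$.
\end{proof}

\noindent\textbf{Remark:} This is Theorem 2 and Corollary 1 of Ref.~\onlinecite{DEKV}. To recover their form, put $q_i=\sqrt{w_i}$. Then $q$ has density $2^{n-1}\Gamma(n\theta)\Gamma(\theta)^{-n}\prod_iq_i^{\beta-1}$ on the positive part of the unit sphere, and $(I-qq^t)\,{\rm diag}(x)$ has eigenvalues $(\mu,0)$.

\section{Hypergeometric Functions}

\begin{definition}
For $x$ and $y$ of the same length $n$, put
$$
F(x,y)=\sum_{k=0}^\infty F_k(x,y),\qquad F_k(x,y)=\frac1{k!}\sum_{|\kappa|=k,\ l(\kappa)\leq n}\phi_\kappa(x)\,C_\kappa(y).
$$
If the matrices $X$ and $Y$ have eigenvalues $x$ and $y$, then ${}_0F_0^{(\beta)}(X,Y)=F(x,y)$.
\end{definition}

Note that $F(x,y)=F(y,x)$, that $F(tx,y)=F(x,ty)$ for scalar $t$, and that $F(x,y)=e^{xy}$ when $n=1$.

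\begin{lem}
$F(x+s,y)=e^{s\tr y}F(x,y)$. By symmetry, $F(x,y+s)=e^{s\tr x}F(x,y)$.
\end{lem}

\begin{proof}
All partitions in this proof have length at most $n$. For $x$ of length $n$, expand
\begin{equation}\label{binom}
\phi_\kappa(x+s)=\sum_\nu b_{\kappa\nu}(s)\,\phi_\nu(x).
\end{equation}
Since $\mu$ translates with $x$, substituting $\mu$ for $x$ and averaging carries (\ref{binom}) to one more variable, by Theorem 1. So (\ref{binom}) holds, with the same coefficients, for $x$ of every length $N\geq n$.

Take $x$ of length $N$ and $y$ of length $n$, and put $\epsilon=1/(N\theta)$. By (J2),
$$
\Pi(x,\epsilon y)=\sum_\kappa g_\kappa(N)\,\phi_\kappa(x)\,C_\kappa(y)
$$
for some numbers $g_\kappa(N)$. At $x=1^N$ the left side is $\prod_j(1-\epsilon y_j)^{-1/\epsilon}$, which tends coefficientwise to $e^{\tr y}$ as $N\to\infty$. By (J3), $g_\kappa(N)\to1/|\kappa|!$.

Now put $\tilde y_j=y_j/(1-\epsilon sy_j)$. Factor by factor, $\Pi(x+s,\epsilon y)=\Pi(x,\epsilon\tilde y)\prod_j(1-\epsilon sy_j)^{-1/\epsilon}$. Comparing the coefficients of $\phi_\nu(x)$,
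$$
\sum_\kappa g_\kappa(N)\,b_{\kappa\nu}(s)\,C_\kappa(y)=g_\nu(N)\,C_\nu(\tilde y)\prod_{j=1}^n(1-\epsilon sy_j)^{-1/\epsilon}.
$$
Each degree in $y$ involves finitely many terms, so we may let $N\to\infty$:
$$
\sum_\kappa b_{\kappa\nu}(s)\frac{C_\kappa(y)}{|\kappa|!}=e^{s\tr y}\,\frac{C_\nu(y)}{|\nu|!}.
$$
Multiply by $\phi_\nu(x)$, with $x$ of length $n$, and sum over $\nu$.
\end{proof}

\begin{thm}
The series $\sum_kF_k(x,y)$ converges for all $x,y\in\mathbb{R}^n$. If $n\geq2$ and $y'=(y_1,\ldots,y_{n-1})$, then
\begin{equation}\label{rec}
F(x,y)=E_w\left[e^{y_n(\tr x-\tr\mu)}F(\mu,y')\right].
\end{equation}
\end{thm}

\begin{proof}
The last entry of $y-y_n$ is zero, so by (J1) only partitions with $l(\kappa)<n$ contribute to $F(x,y-y_n)$. Using Lemma 2, Theorem 1, and Lemma 2 again,
$$
F(x,y)=e^{y_n\tr x}F(x,y-y_n)=e^{y_n\tr x}E_wF(\mu,y'-y_n)=E_w\left[e^{y_n(\tr x-\tr\mu)}F(\mu,y')\right].
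$$
This proves (\ref{rec}) degree by degree in $y$.

Let $\rho=\max_i|x_i|$. We have $|\mu_j|\leq\rho$, and $|\tr x-\tr\mu|=|\sum_iw_ix_i|\leq\rho$ by (\ref{elem}). Starting from $F=e^{xy}$ at $n=1$, the degree $k$ part of (\ref{rec}) and the binomial theorem give, by induction on $n$,
$$
|F_k(x,y)|\leq\frac{\rho^k(|y_1|+\cdots+|y_n|)^k}{k!}.
$$
The same bound holds for the degree $k$ part of the integrand, uniformly in $w$. So both sides converge, and the sum commutes with $E_w$.
\end{proof}

\section{The Spectral Distribution of the $\beta$-Wishart Ensemble}

\begin{thm}
Let $\beta>0$, let $m>n-1$ be real, and let $D$ be positive definite and diagonal. The eigenvalues $\lambda_1>\cdots>\lambda_n>0$ of $Z_n^tZ_n$ have density
$$
f_n(\lambda)=\frac{\det(D)^{-m\beta/2}}{\mathcal{K}_{m,n}}\prod_{i=1}^n\lambda_i^{\frac{m-n+1}{2}\beta-1}\,\Delta(\lambda)^\beta\;{}_0F_0^{(\beta)}\left(-\tfrac12\Lambda,D^{-1}\right),
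$$
where
$$
\mathcal{K}_{m,n}=2^{mn\beta/2}\prod_{k=1}^n\frac{\Gamma(k\beta/2)\,\Gamma((m-k+1)\beta/2)}{\Gamma(\beta/2)}.
$$
\end{thm}

\begin{proof}
Put $y_i=1/(2d_i)$ and $c=(m-n+1)\theta>0$. The claim is that
$$
f_n(\lambda)=L_n\,\Delta(\lambda)^{2\theta}\prod_{i=1}^n\lambda_i^{c-1}\,F(-\lambda,y),\qquad
L_n=\prod_{k=1}^n\frac{y_k^{m\theta}\,\Gamma(\theta)}{\Gamma(k\theta)\,\Gamma((m-k+1)\theta)}.
$$
For $n=1$ this is the gamma density of $d_1\chi^2_{m\beta}$.

Let $n\geq2$. By induction, the squared singular values $\mu$ of $Z_{n-1}$ have density $f_{n-1}$, in which $c$ is replaced by $c+\theta$. The squared entries $\xi_1,\ldots,\xi_n$ of the last column of $Z_n$ are independent of $\mu$ and of each other. They are gamma variables with rate $y_n$ and shapes $\theta,\ldots,\theta,c$, which sum to $m\theta$. So $(\mu,\xi)$ has law
$$
\frac{L_{n-1}\,y_n^{m\theta}}{\Gamma(\theta)^{n-1}\Gamma(c)}\;e^{-y_n\tr\xi}\,F(-\mu,y')\;\Delta(\mu)^{2\theta}\,\xi_n^{c-1}\prod_{j=1}^{n-1}\mu_j^{c+\theta-1}\xi_j^{\theta-1}\,d\mu\,d\xi.
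$$
By Lemma 1, $(\lambda,w)$ has law
$$
L_n\,\Delta(\lambda)^{2\theta}\prod_{i=1}^n\lambda_i^{c-1}\,d\lambda\;\cdot\;e^{-y_n(\tr\lambda-\tr\mu)}F(-\mu,y')\;\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\prod_{i=1}^nw_i^{\theta-1}\,dw,
$$
where $\mu=\mu(\lambda,w)$. By Theorem 2 with $x=-\lambda$, the second factor integrates over $S_n$ to $F(-\lambda,y)$.
\end{proof}

\begin{cor}
Let $\Sigma={\rm diag}(\sigma_1,\ldots,\sigma_n)$ hold the singular values $\sigma_1>\cdots>\sigma_n>0$ of $Z_n$. Their density is
$$
\frac{2^n\det(D)^{-m\beta/2}}{\mathcal{K}_{m,n}}\prod_{i=1}^n\sigma_i^{(m-n+1)\beta-1}\prod_{i<j}(\sigma_i^2-\sigma_j^2)^\beta\;{}_0F_0^{(\beta)}\left(-\tfrac12\Sigma^2,D^{-1}\right).
$$
\end{cor}

\begin{proof}
Substitute $\lambda_i=\sigma_i^2$ in Theorem 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} G. W. Anderson, ``A short proof of Selberg's generalized beta formula,'' Forum Math. 3 (1991), 415--417.

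\bibitem{BF} T. H. Baker and P. J. Forrester, ``The Calogero-Sutherland model and generalized classical polynomials,'' Comm. Math. Phys. 188 (1997), 175--216.

\bibitem{Carlson} B. C. Carlson, \textit{Special Functions of Applied Mathematics}, Academic Press, 1977.

\bibitem{Dixon} A. L. Dixon, ``Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$,'' Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem{DEKV} A. Dubbs, A. Edelman, P. Koev and P. Venkataramana, ``The beta-Wishart ensemble,'' J. Math. Phys. 54 (2013), 083507; arXiv:1305.3561.

\bibitem{Forrester} P. J. Forrester, ``Probability densities and distributions for spiked and general variance Wishart $\beta$-ensembles,'' Random Matrices Theory Appl. 2 (2013), 1350011; arXiv:1101.2261.

\bibitem{FR} P. J. Forrester and E. M. Rains, ``Interpretations of some parameter dependent generalizations of classical matrix ensembles,'' Probab. Theory Related Fields 131 (2005), 1--61.

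\bibitem{GK} T. Guhr and H. Kohler, ``Recursive construction for a class of radial functions. I. Ordinary space,'' J. Math. Phys. 43 (2002), 2707--2740; arXiv:math-ph/0011007.

\bibitem{James} A. T. James, ``The distribution of the latent roots of the covariance matrix,'' Ann. Math. Statist. 31 (1960), 151--158.

\bibitem{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, ``$Q$-operator and factorised separation chain for Jack polynomials,'' Indag. Math. 14 (2003), 451--482; arXiv:math/0306242.

\bibitem{Macdonald} I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995, Chapter VI.

\bibitem{Okounkov} A. Okounkov, ``(Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula,'' Compositio Math. 112 (1998), 147--182.

\bibitem{OO} A. Okounkov and G. Olshanski, ``Shifted Jack polynomials, binomial formula, and applications,'' Math. Res. Lett. 4 (1997), 69--78; arXiv:q-alg/9608020.

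\bibitem{Rains} E. M. Rains, ``Transformations of elliptic hypergeometric integrals,'' Ann. of Math. 171 (2010), 169--243.

\bibitem{Stanley} R. P. Stanley, ``Some combinatorial properties of Jack symmetric functions,'' Adv. Math. 77 (1989), 76--115.

\end{thebibliography}

\end{document}
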